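\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The differentiable sphere theorem in Finsler geometry]
{Jacobi curves and the differentiable sphere theorem in Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed simply connected Finsler manifold with sufficiently pinched flag curvature is shown to be diffeomorphic to the standard sphere. The pinching constant depends only on the dimension and on bounds, of any size, for the norms on the individual tangent spaces. If the metric is reversible, it is moreover close to a Riemannian metric of constant curvature, whatever the fundamental group.
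\end{abstract}

\maketitle

\section{Introduction}

Flag curvature is an invariant of one geodesic at a time. As Dur\'an and Vit\'orio \cite{DV} make precise, it belongs to the \emph{Jacobi curve}, the path of Lagrangian subspaces traced by the vertical distribution under the geodesic flow. A bound on flag curvature therefore controls families of nearby geodesics, but says nothing directly about geodesics that cross at a definite angle. Finsler versions of triangle comparison fill this gap by also bounding the tangent curvature, or $T$-curvature, which measures how the connection depends on the direction \cite{Ohta,KOT,Kondo}.

The difficulty is visible in the pinching problem. A simply connected Riemannian manifold with curvature close to $1$ is diffeomorphic to the standard sphere, by Gromoll, Calabi and Shikata \cite{Gromoll,Shikata}. Grove, Karcher and Ruh \cite{GKR} extended this to space forms, and Brendle and Schoen \cite{BS} reached the constant $1/4$. For Finsler metrics, the \emph{topological} sphere theorem is due to Dazord \cite{Dazord} in the reversible case and to Rademacher \cite{Rad} in general. The \emph{differentiable} theorem was obtained by Kern \cite{Kern} for metrics that are assumed to be almost Riemannian, by passing to an osculating Riemannian metric. That assumption already excludes many metrics of curvature exactly $1$, such as those of Katok \cite{Ziller} and Bryant \cite{Bryant02} with large parameters.

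In this paper we prove the differentiable sphere theorem without assuming closeness to a Riemannian metric. Besides the flag curvature $K_F$, only the following quantities enter.

\begin{definition}
Let $g_v=\frac12\dd_f^2F^2(v)$ be the fundamental tensor of a Finsler metric $F$, where $\dd_f$ is the fiber derivative. The \emph{first and second Cartan tensors} are $\mathbf C_v=\frac14\dd_f^3F^2(v)$ and $\mathbf Q_v=\frac14\dd_f^4F^2(v)$. We write $\|\mathbf C\|$ and $\|\mathbf Q\|$ for the suprema of their $g_v$-operator norms over all unit vectors $v$. The \emph{reversibility} is $\lambda_F=\sup F(-v)/F(v)$.
\end{definition}

These numbers are computed separately in each tangent space. Bounding them puts no restriction on how fast the norm changes from point to point, and gives no bound on the $T$-curvature or the $S$-curvature. All manifolds below are closed, connected and of dimension $n\ge3$. There are three results.

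\subsection*{The differentiable sphere theorem.}
Given $n$, $\lambda$ and $A$, there is $\eps>0$ such that a simply connected Finsler $n$-manifold with $\lambda_F\le\lambda$, $\|\mathbf C\|,\|\mathbf Q\|\le A$ and $1-\eps\le K_F\le1$ is diffeomorphic to $S^n$ (Theorem \ref{thmsphere}). For instance, one constant serves all Randers metrics of given dimension and reversibility, since their tangent norms form a compact family. As in \cite{Gromoll}, the manifold is a union of two discs. But the gluing map now acts between indicatrices that are far from round, and the point is to show that it is almost linear.

\subsection*{Reversible metrics of almost constant curvature.}
A reversible Finsler metric of curvature $1$ on a closed manifold is Riemannian, by Bryant \cite{Bryant06} for surfaces and by Kim and Min \cite{KM} in general. We show that this rigidity is stable. If $F$ is reversible, $\|\mathbf C\|\le A$, and $K_F$ is close enough to $1$, then all the $g_v$ are close to one Riemannian metric of curvature $1$ (Theorem \ref{thmreversible}). In particular the manifold is diffeomorphic to a spherical space form. So in this case being almost Riemannian is a conclusion and not a hypothesis. The main step is to identify the symplectic volume, up to a small error, with the degree of a map built from Fourier coefficients along geodesics.

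\subsection*{A comparison theorem without $T$-curvature.}
The first result rests on an estimate that holds for any two-sided curvature bound: on balls of a definite size the exponential map almost preserves distances, with an error $O(\rho^{1+\beta})$ at radius $\rho$ (Theorem \ref{thmcomparison}). Thus the Jacobi curves do control geodesics that cross at a definite angle, once they are all used together.

\begin{remark}
We do not obtain the constant $1/4$, and we do not know whether the dependence of $\eps$ on $\lambda$ and $A$ can be removed. By the examples of Katok and Bryant, the second result fails without reversibility.
\end{remark}

Notation and elementary estimates are collected in \S\ref{secprelim}. The comparison theorem is proved in \S\ref{seccomparison} and applied to the sphere theorem in \S\ref{secsphere}. Reversible metrics are treated in \S\ref{secreversible}, which depends only on \S\ref{secprelim}.

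\section{Preliminaries}\label{secprelim}

We assume throughout that $\lambda_F\le\lambda$, $\|\mathbf C\|\le A$, $|K_F|\le1$ and $\inj\ge\iota>0$. The last condition means that every geodesic shorter than $\iota$ is the unique shortest path between its endpoints. The letters $c$ and $C$ denote small and large positive constants that depend only on $n,\lambda,A,\iota$. The same holds for the constants in $O(\cdot)$ and in the two-sided estimate $\asymp$. For standard facts of Finsler geometry we refer to \cite{BCS}.

\subsection{Indicatrices}

Let $\Sigma_x\subset T_xM$ be the unit sphere of $F$, and put $|\xi|_v=g_v(\xi,\xi)^{1/2}$. For $v\in\Sigma_x$, the tangent space $T_v\Sigma_x$ is the $g_v$-orthogonal complement of $v$, and $g_v$ restricts to a Riemannian metric $G_x$ on $\Sigma_x$. We write $d_G$ and $\Exp$ for its distance and its exponential map, and we set
\[
h_v=g_v-g_v(v,\cdot)^2 .
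\]
Recall that $F(\xi)=|\xi|_\xi=\max_{\theta\in\Sigma_x}g_\theta(\theta,\xi)$.

\begin{lemma}\label{lemmauniform}
For all $v,w\in\Sigma_x$ and $\xi\in T_xM$ we have $|\xi|_v\le C|\xi|_w$.
\end{lemma}

\begin{proof}
On a plane containing $v$ and $w$, John's ellipse theorem gives a Euclidean norm with $|\cdot|\le F\le k|\cdot|$, where $k=\sqrt2(1+\lambda)$. Let $v(t)$ trace the unit circle of $F$ in this plane, and let $p(t)=g_{v(t)}(v(t),\cdot)$ trace the dual circle. These convex curves have Euclidean lengths at most $2\pi$ and $2\pi k$. Since $|\dot v|_v^2=\dot p(\dot v)\le|\dot p||\dot v|$, the $G_x$-length of $v(t)$ is at most $2\pi\sqrt k$. Now integrate the inequality $|\frac{\dd}{\dd t}\log|\xi|_{v(t)}|\le A|\dot v|_v$.
\end{proof}

We therefore omit the subscript of $|\cdot|_v$ when constants do not matter. In coordinates orthonormal for one $g_w$, the function $F^2$ is bounded in $C^3$ near $\Sigma_x$, and its Hessian is bounded below. This has the following consequences.
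\begin{enumerate}
\item Up to linear isomorphism, our norms lie in a $C^2$-compact family of strongly convex norms.
\item $\Sigma_x$ is covered by boundedly many coordinate balls of definite size, on whose doubles $G_x$ and $G_x^{-1}$ are bounded in $C^1$. Also $d_G(v,w)=|v-w|_v+O(|v-w|^2)$.
\item If in addition $\|\mathbf Q\|\le A$, then $G_x$ is bounded in $C^2$ in these charts. So its curvature is bounded and its injectivity radius is bounded below.
\end{enumerate}

\subsection{Jacobi curves and fans of geodesics}

Let $\Sigma M$ be the unit sphere bundle, with contact form $\alpha$, geodesic spray $S$ and geodesic flow $\Phi_t$. Let $\gamma_v$ be the geodesic with initial velocity $v$. The Jacobi curve at $v\in\Sigma M$ is obtained by pulling back to $\ker\alpha_v$ the tangent spaces of the indicatrices along the orbit of $v$. Its Wronskian is $g_{\dot\gamma_v}$ and its Jacobi endomorphism is the curvature endomorphism $\mathbf R_{\dot\gamma_v}$ \cite{DV}. In classical terms, tangent vectors to $\Sigma M$ correspond to Jacobi fields, and these satisfy $\ddot J+\mathbf RJ=0$ in a parallel $g_{\dot\gamma_v}$-orthonormal frame.

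For $\xi\in T_\theta\Sigma_x$, let $J_\xi(t)$ be the derivative of $\theta\mapsto\gamma_\theta(t)$ along $\xi$. It is $g_{\dot\gamma_\theta}$-orthogonal to $\dot\gamma_\theta$, and the Jacobi equation gives
\begin{equation}\label{jacobismall}
|J_\xi(t)|_{\dot\gamma_\theta(t)}=(1+O(t^2))\,|t|\,|\xi|_\theta\qquad(|t|\le1).
\end{equation}
By this and Lemma \ref{lemmauniform}, the differentials of the forward and backward exponential maps $u\mapsto\gamma_u(\pm1)$, and their inverses, are bounded on a ball of definite radius. So these maps are uniformly bi-Lipschitz on a smaller ball. That is, we can fix a constant $r_0<\iota/10$ such that, for $\theta,\theta'\in\Sigma_x$ and $0<s,s'\le10r_0$,
\begin{equation}\label{bilip}
d\bigl(\gamma_\theta(\pm s),\gamma_{\theta'}(\pm s')\bigr)\asymp|s-s'|+s\,|\theta-\theta'| .
\end{equation}
Regard $\theta$ as a function of the point $z=\gamma_\theta(\pm s)$, and put $v=\dot\gamma_\theta(\pm s)$. Then (\ref{jacobismall}) also gives
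\begin{equation}\label{direction}
|\dd\theta(J)|_\theta^2=(1+O(s^2))\,s^{-2}\,h_v(J,J)\qquad(J\in T_zM).
\end{equation}

\begin{definition}
Suppose $s\le c$ and $d(x,y)\le cs$. The \emph{transport maps} $N^\pm:\Sigma_x\to\Sigma_y$ at scale $s$ are defined as follows. The vector $N^+\theta$ is the initial velocity of the minimizing unit speed geodesic from $y$ to $\gamma_\theta(s)$. The vector $N^-\theta$ is the final velocity of the one from $\gamma_\theta(-s)$ to $y$.
\end{definition}

\begin{lemma}\label{lemmatransport}
The maps $N^\pm$ are diffeomorphisms, and
\[
(N^\pm)^*G_y=\bigl(1+O(d(x,y)/s+s^2)\bigr)G_x .
\]
\end{lemma}

\begin{proof}
Let $z=\gamma_\theta(s)$, and let $v$ and $v'$ be the velocities at $z$ of the geodesics from $x$ and from $y$. By (\ref{direction}),
\begin{equation}\label{pullback}
(N^+)^*G_y(\xi,\xi)=(1+O(s^2))\,d(y,z)^{-2}\,h_{v'}\bigl(J_\xi(s),J_\xi(s)\bigr).
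\end{equation}
By (\ref{bilip}) at $z$, both $|v'-v|$ and $d(y,z)/s-1$ are $O(d(x,y)/s)$. As $h_v$ is Lipschitz in $v$, the estimate follows from (\ref{jacobismall}). So $N^+$ is a local diffeomorphism between spheres of dimension at least $2$, hence a diffeomorphism. The same argument applies to $N^-$.
\end{proof}

\subsection{Pinched curvature}\label{sspinched}

Suppose that $M$ is simply connected and $1-\eps\le K_F\le1$. We use Rademacher's estimate \cite{Rad}: a closed simply connected Finsler manifold with $(\lambda_F/(1+\lambda_F))^2<K_F\le1$ has $\inj\ge\pi/\lambda_F$. So for small $\eps$ we may take $\iota=\pi/\lambda$. In a parallel frame,
\begin{equation}\label{jacobipinched}
J_\xi(t)=(\sin t)\,\xi+O(\eps|\xi|)\qquad(|t|\le2\pi).
\end{equation}
Taking $t=\pi$ and integrating along curves in $\Sigma_x$ gives
\begin{equation}\label{caustic}
d\bigl(\gamma_\theta(\pi),\gamma_{\theta'}(\pi)\bigr)=O(\eps)\qquad\text{for all }\theta,\theta'\in\Sigma_x .
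\end{equation}

\section{A comparison theorem without $T$-curvature}\label{seccomparison}

\subsection{Statement of the result}

In this section we also assume $\|\mathbf Q\|\le A$, and we put $\beta=1/(2n+10)$.

\begin{theorem}\label{thmcomparison}
Let $\lambda_F\le\lambda$, $\|\mathbf C\|,\|\mathbf Q\|\le A$, $|K_F|\le1$ and $\inj\ge\iota$. If $u,u'\in T_xM$ satisfy $F(u),F(u')\le\rho\le c$, then
\[
\bigl|d(\exp_xu,\exp_xu')-F(u'-u)\bigr|\le C\rho^{1+\beta},
\]
where $c$ and $C$ depend only on $n,\lambda,A,\iota$.
\end{theorem}

To a point $y$ near $x$ we attach two functions on $\Sigma_x$,
\[
w^+_{y,s}(\theta)=s-d(y,\gamma_\theta(s)),\qquad w^-_{y,s}(\theta)=d(\gamma_\theta(-s),y)-s .
\]
The theorem follows from a uniform version of the first variation formula.

\begin{proposition}\label{propvariation}
Let $u\in\Sigma_x$, $\rho\le c$, $y=\gamma_u(\rho)$ and $\sqrt\rho\le s\le r_0$. Then
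\[
w^\pm_{y,s}(\theta)=\rho\,g_\theta(\theta,u)+O(\rho^{1+\beta})\qquad\text{for all }\theta\in\Sigma_x .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmcomparison}]
Put $y=\exp_xu$ and $y'=\exp_xu'$. The triangle inequality gives $w^+_{y',r_0}(\theta)-w^+_{y,r_0}(\theta)\le d(y,y')$. Equality holds when $\gamma_\theta(r_0)$ is a point where the minimizing geodesic from $y$ through $y'$ meets the sphere of radius $r_0$ about $x$. Hence $d(y,y')=\max_\theta g_\theta(\theta,u'-u)+O(\rho^{1+\beta})$.
\end{proof}

The idea behind the proposition is to compare the two transport maps. Their discrepancy is roughly the gradient of $w^+$, and its effect on $G_x$ can be computed from Jacobi fields. This gives an approximate linear equation for the whole Hessian of $w^+$. Its coefficients are merely bounded, but they are the same for $\gamma_u(\rho)$ and $\gamma_u(\rho/2)$. So the two solutions can be compared by Gronwall's inequality.

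\subsection{Preliminaries}

We need two estimates for slightly broken geodesics.

\begin{lemma}\label{lemmascales}
Let $s_1,s_2\le r_0$, put $s=\min(s_1,s_2)$, and suppose $d(x,y)\le\rho\le cs$. Then
\[
0\le w^-_{y,s_1}-w^+_{y,s_2}\le C\rho^2/s .
\]
Moreover, the transport maps at scale $s$ satisfy $|N^-\theta-N^+\theta|\le C\rho/s$.
\end{lemma}

\begin{proof}
Put $z_1=\gamma_\theta(-s_1)$ and $z_2=\gamma_\theta(s_2)$. The quantity to be estimated is $e(y)=d(z_1,y)+d(y,z_2)-d(z_1,z_2)\ge0$. Its differential is $g_a(a,\cdot)-g_b(b,\cdot)$, where $a,b\in\Sigma_y$ are the velocities of the geodesics from $z_1$ and towards $z_2$.

Suppose $s=s_1$; the other case is symmetric. By (\ref{bilip}), the geodesic from $z_1$ to $y$ starts with a velocity within $O(\rho/s_1)$ of $\dot\gamma_\theta(-s_1)$. Continued to total length $s_1+s_2$, it ends within $O(\rho s_2/s_1)$ of $z_2$. By (\ref{bilip}) at $y$, we get $|a-b|=O(\rho/s_1)$. For $s_1=s_2$ this is the last assertion. The first follows by integrating $\dd e$ along the geodesic from $x$ to $y$.
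\end{proof}

Next let $s_1,s_2\in[s/2,2s]$ with $s\le c$, and let $\theta_1,\theta_2\in\Sigma_x$. Consider the minimizing geodesic from $\gamma_{\theta_1}(-s_1)$ to $\gamma_{\theta_2}(s_2)$. Let $a(\theta_1,\theta_2)$ and $b(\theta_1,\theta_2)$ be its initial and final velocities, and write its length as $s_1+s_2-e(\theta_1,\theta_2)$.

\begin{lemma}\label{lemmaexcess}
Let $\tau\le c$.
\begin{enumerate}
\item On the ball of radius $\tau$ about $\theta$, the maps $a(\theta,\cdot)$ and $b(\cdot,\theta)$ multiply $d_G$-distances by $s_2/(s_1+s_2)$ and $s_1/(s_1+s_2)$ respectively, up to a factor $1+O(\tau+s^2)$.
\item If $d_G(\theta_1,\theta_2)=\tau$, then
\[
e(\theta_1,\theta_2)=\frac{s_1s_2}{2(s_1+s_2)}\,\tau^2\bigl(1+O(\tau+s^2)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $d_G(\theta_1,\theta_2)\le10\tau$. By (\ref{bilip}), the geodesic has length $(s_1+s_2)(1+O(\tau))$, and $b=\dot\gamma_{\theta_2}(s_2)+O(\tau)$. As in (\ref{pullback}), it follows that $a(\theta_1,\cdot)$ multiplies the lengths of tangent vectors by the stated factor. Small balls in the indicatrices are convex, and lifting radial geodesics inverts the map over a ball containing the image of the $\tau$-ball. So the estimate for lengths gives the estimate for distances. The argument for $b$ is the same.

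(2) Put $a=a(\theta_1,\theta_2)$, $v=a(\theta_1,\theta_1)$ and $J=J_\xi(-s_1)$, where $\xi\in T_{\theta_1}\Sigma_x$. The derivative of $e(\cdot,\theta_2)$ along $\xi$ is
\[
g_a(a,J)=g_v(a-v,J)+O(|a-v|^2|J|).
\]
Put $k=s_1s_2/(s_1+s_2)$. By (1) and (\ref{jacobismall}), at distance $r\le2\tau$ from $\theta_2$ the gradient of $e(\cdot,\theta_2)$ has norm $kr(1+O(\tau+s^2))$. Since $e(\theta_2,\theta_2)=0$, integration along a geodesic gives the upper bound.

For the lower bound, follow the downward gradient line from $\theta_1$. It either converges to $\theta_2$ or reaches distance $2\tau$ from $\theta_2$. In both cases $e$ drops by at least $\frac12k\tau^2(1-O(\tau+s^2))$, and $e\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{propvariation}}

Until the last step we work at the scale $s=\sqrt\rho$. Put
\[
\delta=\rho/s=\sqrt\rho,\qquad \mu=\delta^{1/3},\qquad \delta_1=\delta,\qquad\delta_2=\delta/2 .
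\]
For $i=1,2$ let $y_i=\gamma_u(s\delta_i)$, with transport maps $N_i^\pm$. We write $G=\langle\cdot,\cdot\rangle$ for $G_x$, and $\nabla$ for its Levi-Civita connection. Define
\[
w_i=\frac{w^+_{y_i,s}}{s\delta_i},\qquad m_i=(N_i^-)^{-1}\circ N_i^+:\Sigma_x\to\Sigma_x .
\]
The function $w_i$ is bounded. It is also uniformly Lipschitz: in the notation of (\ref{pullback}), $\dd w^+(\xi)=-g_{v'}(v',J_\xi(s))=O(s\delta|\xi|)$. By Lemmas \ref{lemmatransport} and \ref{lemmascales}, $m_i$ is a $(1+O(\delta))$-bi-Lipschitz diffeomorphism of the form
\[
m_i(\theta)=\Exp_\theta\bigl(-2\delta_iW_i(\theta)\bigr),\qquad|W_i|\le C .
\]
Since $y_i$ lies on $\gamma_u$,
\begin{equation}\label{initial}
w_i(u)=1,\qquad W_i(u)=0 .
\end{equation}

\smallskip
{\bf I.} \emph{The field $W_i$ is a coarse gradient of $w_i$:}
\begin{equation}\label{coarse}
w_i(\Exp_\theta\xi)-w_i(\theta)=\langle W_i(\theta),\xi\rangle+O(\delta)\qquad\text{for }|\xi|\le\delta^{2/3}.
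\end{equation}
Put $\theta'=\Exp_\theta\xi$ and $D=d(\gamma_{\theta'}(-s),\gamma_\theta(s))$. We apply Lemma \ref{lemmaexcess}(2) twice, at $x$ and at $y_i$. The two directions at $y_i$ are $N_i^-\theta'$ and $N_i^+\theta=N_i^-m_i\theta$. So
\begin{align*}
2s-D&=\tfrac s4|\xi|^2+O(s\delta^2),\\
2s+w^-_{y_i,s}(\theta')-w^+_{y_i,s}(\theta)-D&=\tfrac s4\,d_G(\theta',m_i\theta)^2+O(s\delta^2).
\end{align*}
Here $d_G(\theta',m_i\theta)^2=|\xi+2\delta_iW_i(\theta)|^2+O(\delta^2)$. By Lemma \ref{lemmascales} we may replace $w^-$ by $w^+$ with an error $O(s\delta^2)$. Subtracting and dividing by $s\delta_i$ gives (\ref{coarse}).

\smallskip
{\bf II.} \emph{In the charts of $\Sigma_x$,}
\begin{equation}\label{modulus}
|W_i(\theta)-W_i(\theta')|\le C(|\theta-\theta'|+\mu).
\end{equation}
Let $\sigma$ be a unit speed $G$-geodesic and $\delta^{2/3}\le t\le c$. The distance between $m_i\sigma(0)$ and $m_i\sigma(t)$ is $t+O(\delta t)$. By Taylor's formula for $d_G$, it also equals $t-2\delta_i\langle W_i,\dot\sigma\rangle\big|_0^t+O(\delta^2/t)$. Hence
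\[
\langle W_i,\dot\sigma\rangle\big|_0^t=O(t+\mu).
\]
Add up (\ref{coarse}) along $\sigma$ in steps of length $\delta^{2/3}$. In a chart, the result is
\[
w_i(\theta')-w_i(\theta)=W_i^\flat(\theta)(\theta'-\theta)+O(|\theta'-\theta|^2+\mu^2),
\]
where $W_i^\flat=\langle W_i,\cdot\rangle$. Put $r=|\theta-\theta'|+\mu$, which we may assume small, and let $\theta''$ be any point with $|\theta''-\theta'|=r$. Applying the last formula to the three pairs among $\theta,\theta',\theta''$ gives $(W_i^\flat(\theta)-W_i^\flat(\theta'))(\theta''-\theta')=O(r^2)$. This proves (\ref{modulus}).

\smallskip
{\bf III.} Define tensors $E_i^\pm$ on $\Sigma_x$ by $(N_i^\pm)^*G_{y_i}=G+\delta_iE_i^\pm$. They are bounded, by Lemma \ref{lemmatransport}. \emph{We claim that, pointwise,}
\begin{equation}\label{strain}
|E_1^\pm-E_2^\pm|\le C\bigl(|w_1-w_2|+|W_1-W_2|+\mu\bigr).
\end{equation}
Let $z=\gamma_\theta(s)$, and let $v$ and $v_i$ be the velocities at $z$ of the geodesics from $x$ and from $y_i$. Put $\zeta_i=(v_i-v)/\delta_i$. The bound on $\mathbf Q$ gives $h_{v_i}=h_v+\delta_i\,\dd_fh_v(\zeta_i)+O(\delta^2)$. Also $d(y_i,z)=s(1-\delta_iw_i)$ and $s^2=\delta^2$. With $J=J_\xi(s)/s$, formula (\ref{pullback}) becomes
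\[
E_i^+(\xi,\xi)=2w_i|\xi|^2+\dd_fh_v(\zeta_i)(J,J)+O(\delta|\xi|^2).
\]
Neither $v$ nor $J$ depends on $i$, so it remains to estimate $\zeta_1-\zeta_2$.

By the definition of $m_i$, the geodesic from $\gamma_{m_i\theta}(-s)$ to $y_i$ continues unbroken to $z$. Thus $v_i=b(m_i\theta,\theta)$ and $v=b(\theta,\theta)$, with $s_1=s_2=s$. By Lemma \ref{lemmaexcess}(1), the sides of the triangle $(v,v_1,v_2)$ are half those of $(\theta,m_1\theta,m_2\theta)$, up to $O(\delta^2)$. The law of cosines gives $g_v(\zeta_i,\zeta_j)=\langle W_i,W_j\rangle+O(\delta)$. Therefore $|\zeta_1-\zeta_2|_v\le|W_1-W_2|+O(\sqrt\delta)$, which proves (\ref{strain}) for $E^+$.

For $E^-$, take $z=\gamma_\theta(-s)$. Then $d(z,y_i)=s(1+\delta_iw_i+O(\delta^2))$ by Lemma \ref{lemmascales}, and $v_i=a(\theta,m_i^{-1}\theta)$. By (\ref{modulus}), $m_i^{-1}\theta=\Exp_\theta(2\delta_iW_i(\theta)+O(\delta\mu))$. So the same argument applies.

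\smallskip
{\bf IV.} \emph{An equation for $W_i$.} Put $V=-2\delta_iW_i$. The curvature of $G$ is bounded, so after parallel transport back to $\theta$,
\[
\dd m_i(\xi)=\xi+\nabla_\xi V+O\bigl(\delta^2(|\xi|+|\nabla_\xi V|)\bigr).
\]
It follows that $\nabla V$ is bounded and that
\begin{equation}\label{expansion}
m_i^*G(\xi,\xi)=|\xi|^2+2\langle\nabla_\xi V,\xi\rangle+|\nabla_\xi V|^2+O(\delta^2|\xi|^2).
\end{equation}
The singular values $\nu_j$ of $\dd m_i$ are $1+O(\delta)$, so $\sum(\nu_j^2-1)=2(\prod\nu_j-1)+O(\delta^2)$. Since $m_i$ is a diffeomorphism, $\prod\nu_j-1$ has integral zero, and so does $\operatorname{div}V$. Integrating the trace of (\ref{expansion}) therefore gives $\int|\nabla V|^2=O(\delta^2)$, that is,
\begin{equation}\label{energy}
\int_{\Sigma_x}|\nabla W_i|^2\le C .
\end{equation}
From $N_i^-\circ m_i=N_i^+$ we get $m_i^*G-G=\delta_i(E_i^+-m_i^*E_i^-)$. In a chart, $\dd m_i=\mathbf I+O(\delta(1+|\nabla W_i|))$. Together with (\ref{expansion}) and (\ref{energy}), this gives the following equation between the components of the tensors:
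\begin{equation}\label{weak}
-4\Sym\nabla W_i^\flat=E_i^+-E_i^-\circ m_i+R_i,\qquad\|R_i\|_{L^1}=O(\delta).
\end{equation}

\smallskip
{\bf V.} \emph{Gronwall's inequality.} Put $\omega=w_1-w_2$, $Y=W_1^\flat-W_2^\flat$ and $\kappa=\delta^{1/(n+5)}$. Note that $\mu\le\kappa^2$ and $\delta\kappa^{1-n}\le\kappa$. In a chart, let a subscript $\kappa$ denote convolution with a standard mollifier of radius $\kappa$.

We have $(R_i)_\kappa=O(\delta\kappa^{1-n})$. The map $m_i$ moves points by $O(\delta)$ and has Jacobian $1+O(\delta)$, so a change of variables gives $(E_i^-\circ m_i)_\kappa=(E_i^-)_\kappa+O(\delta/\kappa)$. Now mollify (\ref{weak}) and subtract the equations for $i=1,2$. The Christoffel symbols are bounded, and $\omega$ and $Y$ vary by $O(\kappa)$ on balls of radius $\kappa$. So (\ref{strain}) yields
\begin{equation}\label{killing}
|\partial_jY_{l,\kappa}+\partial_lY_{j,\kappa}|\le C(|\omega|+|Y|+\kappa).
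\end{equation}

By (\ref{coarse}), the difference quotient of $\omega$ in the $j$-th coordinate, with step $\ell=c\delta^{2/3}$, equals $Y_j+O(\mu)$. Convolve this with the mollifier and with its derivatives. Since $\omega$ is Lipschitz, we obtain
\[
\partial_j\omega_\kappa=Y_{j,\kappa}+O(\mu+\ell/\kappa),\qquad
\partial_l\partial_j\omega_\kappa=\partial_lY_{j,\kappa}+O(\mu/\kappa+\ell/\kappa^2).
\]
Both errors are $O(\kappa)$. Thus $\omega=\omega_\kappa+O(\kappa)$ and $Y=\partial\omega_\kappa+O(\kappa)$, and (\ref{killing}) becomes
\[
|\partial^2\omega_\kappa|\le C\bigl(|\omega_\kappa|+|\partial\omega_\kappa|+\kappa\bigr).
\]
By Gronwall's inequality along segments, the values of $|\omega|+|Y|+\kappa$ at any two points of a coordinate ball are comparable. Boundedly many such balls cover the connected manifold $\Sigma_x$, and $\omega$ and $Y$ vanish at $u$ by (\ref{initial}). Hence
\[
|w_1-w_2|\le C\kappa=C\rho^\beta\qquad\text{on }\Sigma_x .
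\]

\smallskip
{\bf VI.} \emph{Summation.} Put $w^{(\rho)}=\rho^{-1}w^+_{\gamma_u(\rho),r_0}$. By Lemma \ref{lemmascales}, the functions $w^{(\rho)}$ and $w^{(\rho/2)}$ differ from $w_1$ and $w_2$ by $O(\sqrt\rho)$. So $|w^{(\rho)}-w^{(\rho/2)}|\le C\rho^\beta$ for every $\rho\le c$. The usual first variation formula says that $w^{(\rho)}(\theta)\to g_\theta(\theta,u)$ as $\rho\to0$. Summing a geometric series gives $w^{(\rho)}(\theta)=g_\theta(\theta,u)+O(\rho^\beta)$. By Lemma \ref{lemmascales}, this extends to both signs and to all $s\in[\sqrt\rho,r_0]$. \qed

\section{The differentiable sphere theorem}\label{secsphere}

\subsection{Statement of the result}

\begin{theorem}\label{thmsphere}
For every $n\ge3$, $\lambda\ge1$ and $A>0$ there is $\eps>0$ with the following property. If $(M,F)$ is a closed simply connected Finsler $n$-manifold with
\[
\lambda_F\le\lambda,\qquad\|\mathbf C\|,\|\mathbf Q\|\le A,\qquad1-\eps\le K_F\le1,
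\]
then $M$ is diffeomorphic to the standard sphere $S^n$.
\end{theorem}

When $K_F\equiv1$, the map $\gamma(t)\mapsto\gamma(t+\pi)$ is a well-defined isometry of $M$ \cite{Shen,BFIMZ}, so $\Phi_\pi$ is linear on each fiber. Under pinching we have only a coarse and possibly discontinuous version of this isometry. Proposition \ref{propvariation} takes the place of its differentiability.

\subsection{Preliminaries}

The next lemma uses a classical way of smoothing almost isometries; compare \cite{Shikata,Karcher}.

\begin{lemma}\label{lemmaisotopy}
There is $\eta=\eta(n,\lambda,A)>0$ such that every $(1+\eta)$-bi-Lipschitz diffeomorphism $\varphi$ of $(\Sigma_x,G_x)$ that moves points by at most $\eta$ is smoothly isotopic to the identity.
\end{lemma}

\begin{proof}
Identify $T_xM$ with $\R^n$ as after Lemma \ref{lemmauniform}. Let $P(u)=u/F(u)$, let $\chi$ be a standard mollifier, and put
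\[
\varphi_t(\theta)=P\Bigl(\int\varphi\bigl(P(\theta+tz)\bigr)\chi(z)\,\dd z\Bigr).
\]
This is smooth in $(t,\theta)$ for small $t$, and $\varphi_0=\varphi$. We claim that $\varphi_t$ is a local diffeomorphism, hence a diffeomorphism, whenever $t$ and $\eta$ are below some constant.

If not, there are norms $F_j$, maps $\varphi_j$ with $\eta_j\to0$, positive numbers $t_j\to0$, and critical points $\theta_j$ of $(\varphi_j)_{t_j}$. Pass to a subsequence such that $F_j\to F$ in $C^2$, $\theta_j\to\theta$, and the maps
\[
z\mapsto t_j^{-1}\bigl(\varphi_j(P_j(\theta_j+t_jz))-\varphi_j(\theta_j)\bigr)
\]
converge locally uniformly. The limit has the form $I\circ\dd P_\theta$, where $I$ fixes the origin and preserves distances in the Euclidean space $(T_\theta\Sigma,g_\theta)$. So $I$ is a linear isometry. Convolution turns uniform convergence into $C^1$-convergence. Hence the differential of $(\varphi_j)_{t_j}$ at $\theta_j$ tends to $I$, a contradiction.

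Finally, the $C^1$-distance from $\varphi_t$ to the identity is $O(t+\eta/t)$. Choose first $t$ and then $\eta$ small. Then $\varphi$ is isotopic to $\varphi_t$, and $\varphi_t$ is isotopic to the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thmsphere}}

We are in the setting of \S\ref{sspinched}.

\smallskip
{\bf I.} For each $x$, choose a point $\psi(x)$ of the form $\gamma_\theta(\pi)$ with $\theta\in\Sigma_x$. By (\ref{caustic}), $\psi(\gamma(t))$ lies within $O(\eps)$ of $\gamma(t+\pi)$ for every unit speed geodesic $\gamma$. Geodesics shorter than $\iota$ minimize, so
\begin{equation}\label{coarseisometry}
d(\psi x,\psi y)=d(x,y)+O(\eps)\qquad\text{if }d(x,y)<\iota .
\end{equation}

\smallskip
{\bf II.} Fix $p\in M$, and put $q=\psi(p)$ and $s=r_0/2$. For $\theta\in\Sigma_p$, let $z_\theta=\gamma_\theta(\pi-s)$. By (\ref{bilip}) and (\ref{caustic}), the minimizing geodesic from $z_\theta$ to $q$ has length $s_\theta=s+O(\eps)$ and initial velocity $a_\theta=\dot\gamma_\theta(\pi-s)+O(\eps)$. Let $f(\theta)\in\Sigma_q$ be its final velocity, so that
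\begin{equation}\label{gluing}
\gamma_\theta(\pi-s)=\gamma_{f(\theta)}(-s_\theta).
\end{equation}
Differentiating shows that $J_\xi(\pi-s)$ and $J_{\dd f(\xi)}(-s_\theta)$ differ by a multiple of $a_\theta$. So they have the same $h_{a_\theta}$-length, and (\ref{jacobipinched}) gives
\begin{equation}\label{almostisometry}
f^*G_q=(1+O(\eps))\,G_p .
\end{equation}
In particular, $f$ is a diffeomorphism.

Consider the star-shaped discs
\[
D=\{t\theta:0\le t\le\pi-s\}\subset T_pM,\qquad D'=\{tf(\theta):0\le t\le s_\theta\}\subset T_qM .
\]
The maps $u\mapsto\gamma_u(1)$ on $D$ and $u\mapsto\gamma_u(-1)$ on $D'$ are local diffeomorphisms. (They are only $C^1$ at the origins, where we smooth them by a $C^1$-small perturbation.) They agree along the boundaries, by (\ref{gluing}). Their images lie locally on opposite sides of the boundary, because $d(\cdot,q)$ decreases along $\gamma_\theta$ at $z_\theta$ with speed $1+O(\eps)$, while $\dd s_\theta=O(\eps)$. So together they define a covering map from $D\cup D'$ onto $M$. Since $M$ is simply connected, it is the twisted sphere obtained by gluing the unit balls of $T_pM$ and $T_qM$ along $f$.

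\smallskip
{\bf III.} We show that $f$ is almost linear. Put $\rho=\sqrt\eps$, and let $u\in\Sigma_p$ and $y=\gamma_u(\rho)$. By (\ref{coarseisometry}), $\psi(y)=\exp_q(\rho u')$ for some $u'$ with $F(u')=1+O(\rho)$. Proposition \ref{propvariation}, applied at $p$ and at $q$, gives
\begin{align*}
d(\gamma_\theta(-s),y)&=s+\rho\,g_\theta(\theta,u)+O(\rho^{1+\beta}),\\
d(z_\theta,\psi y)&=s_\theta+\rho\,g_{f(\theta)}(f(\theta),u')+O(\rho^{1+\beta}).
\end{align*}
The point $z_\theta$ is within $O(\eps)$ of $\psi(\gamma_\theta(-s))$. So by (\ref{coarseisometry}) the left-hand sides differ by $O(\rho^2)$.

Let $u$ run through a basis of $F$-unit vectors that is orthogonal for some $g_w$. Let $L:T_pM\to T_qM$ be the linear map sending each such $u$ to its $u'$. Then
\begin{equation}\label{almostlinear}
g_{f(\theta)}(f(\theta),L\xi)=g_\theta(\theta,\xi)+O(\rho^\beta|\xi|)\qquad(\theta\in\Sigma_p,\ \xi\in T_pM).
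\end{equation}
Taking the maximum over $\theta$ gives $F(L\xi)=(1+O(\rho^\beta))F(\xi)$. In particular, $L$ is invertible.

\smallskip
{\bf IV.} The norms $F'=F\circ L$ and $F$ on $T_pM$ are $C^0$-close and uniformly bounded in $C^3$ near $\Sigma_p$. So their $C^2$-distance tends to zero with $\eps$, uniformly. By (\ref{almostlinear}), the Legendre transform of $L^{-1}f(\theta)$ for $F'$ is close to that of $\theta$ for $F$. Hence $L^{-1}f(\theta)$ is close to $\theta$. By $C^2$-closeness, the radial projection from the indicatrix of $F'$ to $\Sigma_p$ is almost an isometry.

Together with (\ref{almostisometry}), this shows that for small $\eps$ the diffeomorphism
\[
\varphi(\theta)=L^{-1}f(\theta)/F(L^{-1}f(\theta))
\]
of $\Sigma_p$ satisfies the hypotheses of Lemma \ref{lemmaisotopy}. Therefore $f$ is isotopic to $\theta\mapsto L\theta/F(L\theta)$. This map extends to a diffeomorphism of the unit balls, so the twisted sphere $M$ is the standard one. \qed

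\section{Reversible metrics of almost constant curvature}\label{secreversible}

\subsection{Statement of the result}

\begin{theorem}\label{thmreversible}
For every $n\ge3$, $A>0$ and $\eta>0$ there is $\eps>0$ with the following property. If $(M,F)$ is a closed reversible Finsler $n$-manifold with $\|\mathbf C\|\le A$ and $1-\eps\le K_F\le1$, then $M$ carries a Riemannian metric $g_0$ of constant curvature $1$ such that
\[
(1-\eta)\,g_0\le g_v\le(1+\eta)\,g_0\qquad\text{for all }v\ne0 .
\]
In particular, $M$ is diffeomorphic to a spherical space form.
\end{theorem}

From now on $M$ denotes the universal cover, and we look for a metric $g_0$ that is invariant under all isometries of $F$. By \S\ref{sspinched} and the Bonnet--Myers theorem, $\inj\ge\pi$ and the diameter is at most $\pi'=\pi/\sqrt{1-\eps}$. We write $o(1)$ for quantities that tend to zero with $\eps$, uniformly for fixed $n$ and $A$.

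As in the study of constant curvature \cite{KY,KM}, we compare two notions of volume. In that case the geodesic flow is periodic, and the symplectic volume is given by Weinstein's theorem \cite{Weinstein}. Here no periodic flow is at hand, and Proposition \ref{propdegree} serves as a substitute.

\subsection{Two volume estimates}

Let $c_k$ be the volume of the unit $k$-sphere, and put $b_n=c_{n-1}/n$. In local coordinates, let $|B_x|$ and $|B_x^*|$ be the Lebesgue measures of the unit ball of $F$ at $x$ and of its polar. The Busemann--Hausdorff and Holmes--Thompson measures are $\sigma$ and $\mathfrak m\sigma$, where
\[
\sigma=\frac{b_n}{|B_x|}\,\dd x,\qquad\mathfrak m(x)=\frac{|B_x||B_x^*|}{b_n^2}.
\]
The Blaschke--Santal\'o inequality says that $\mathfrak m\le1$, with equality only if $B_x$ is an ellipsoid; see \cite{Duran} for its use in Finsler geometry.

Define $\phi:\Sigma M\to(0,\infty)$ by $\sigma=\phi(v)\sqrt{\det g_v}\,\dd x$. The Riemannian measure $\dd\theta$ of $G_x$ is $\sqrt{\det g_\theta}$ times the cone measure of $\Sigma_x$, and the Legendre transformation has Jacobian $\det g_\theta$. It follows that
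\begin{equation}\label{measures}
\int_{\Sigma_x}\phi\,\dd\theta=c_{n-1},\qquad
\int_{\Sigma_x}\phi^{-1}\,\dd\theta=c_{n-1}\mathfrak m(x),\qquad
\mathcal L=\phi^{-1}\,\dd\theta\,\sigma,
\end{equation}
where $\mathcal L=|\alpha\wedge(\dd\alpha)^{n-1}|/(n-1)!$ is the Liouville measure. This measure is invariant under $\Phi_t$.

\begin{proposition}\label{propupper}
The Busemann--Hausdorff volume $V=\int_M\sigma$ is at most $c_n+O(\eps)$.
\end{proposition}

\begin{proof}
For each $x$, the map $(t,\theta)\mapsto\gamma_\theta(t)$ takes $[0,\pi']\times\Sigma_x$ onto $M$. So by (\ref{jacobipinched}),
\[
V\le\int_0^{\pi'}\bigl(|\sin t|^{n-1}+C\eps\bigr)\int_{\Sigma_x}\phi(\Phi_t\theta)\,\dd\theta\,\dd t .
\]
Integrate over $x$ with respect to $\sigma$. By (\ref{measures}) and the Cauchy--Schwarz inequality, the inner integral becomes
\[
\int_{\Sigma M}\phi\cdot(\phi\circ\Phi_t)\,\mathcal L\le\int_{\Sigma M}\phi^2\,\mathcal L=c_{n-1}V .
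\]
Since $c_{n-1}\int_0^\pi\sin^{n-1}t\,\dd t=c_n$, we get $V^2\le(c_n+O(\eps))V$.
\end{proof}

\begin{proposition}\label{propdegree}
The Holmes--Thompson volume $\int_M\mathfrak m\sigma$ is at least $c_n-O(\eps)$.
\end{proposition}

\begin{proof}
Give $\Sigma M$ the Sasaki metric, in which the vector corresponding to a Jacobi field $J$ along $\gamma_v$ has squared length $|J(0)|_v^2+|\dot J(0)|_v^2$. Its volume is $\mathcal L$, the spray has length $1$, and $\alpha$ and $\dd\alpha$ are bounded. We construct a map $\Sigma M\to S^{2n-1}$ that almost intertwines the geodesic flow with the Hopf flow.

\smallskip
{\bf I.} By reversibility and (\ref{caustic}), every unit speed geodesic satisfies
\begin{equation}\label{almostperiodic}
d(\gamma(t-\pi),\gamma(t+\pi))=O(\eps).
\end{equation}
Put $r=1/20$. Fix a smooth $2$-Lipschitz function $\chi$ on $[0,\infty)$ that is within $r$ of $\cos$ on $[0,\pi]$, and is constant near $0$ and near $[\pi,\infty)$. The exponential map is uniformly Lipschitz on the ball of radius $\pi'$. So for $\tau\le1$, the manifold $M$ has a $\tau$-net of at most $C\tau^{-n}$ points. Let $z_1,\dots,z_N$ be an $r$-net with $N\le C$. The functions $f_j=\chi(d(z_j,\cdot))$ are smooth. Define $Z:\Sigma M\to\mathbb C^N$ by
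\[
Z_j(v)=\frac1\pi\int_{-\pi}^\pi e^{-it}f_j(\gamma_v(t))\,\dd t .
\]
Then
\begin{equation}\label{fourier}
|\dd Z|\le C,\qquad\dd Z(S)=iZ+O(\eps),\qquad Z(-v)=\overline{Z(v)} .
\end{equation}
The first property holds because Jacobi fields are bounded. The second follows from integration by parts and (\ref{almostperiodic}), and the third from reversibility.

Given $v$ and $t_0\in[-\pi,\pi]$, choose $z_j$ within $r$ of $\gamma_v(t_0)$. By $\inj\ge\pi$ and (\ref{almostperiodic}), the function $f_j(\gamma_v(t))$ is within $3r+O(\eps)$ of $\cos(t-t_0)$ on $[-\pi,\pi]$. Hence $\operatorname{Re}(e^{it_0}Z_j(v))\ge1/2$. As $t_0$ is arbitrary, both singular values of the real linear map
\begin{equation}\label{surjective}
\R^N\to\mathbb C,\qquad a\mapsto a\cdot Z(v),
\end{equation}
are at least $1/2$.

\smallskip
{\bf II.} For small $\tau$, take a $\tau$-net in $M$, and a $\tau$-net in the indicatrix at each of its points. This gives a set $\mathcal N\subset\Sigma M$ of at most $C\tau^{1-2n}$ vectors. We claim that $Z(\mathcal N)$ is $C\tau$-dense in $Z(\Sigma M)$.

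Given $v$, let $\gamma$ be the geodesic that starts at a net point $x$ within $\tau$ of $\gamma_v(0)$ and minimizes up to $\gamma_v(r_0)$. By (\ref{bilip}), its velocity at that point is within $O(\tau)$ of $\dot\gamma_v(r_0)$. Its velocity at $x$ is within $\tau$ of some $v'\in\mathcal N$. So $\gamma_v$, $\gamma$ and $\gamma_{v'}$ stay $O(\tau)$-close on $[-\pi,\pi]$, which proves the claim.

Now choose $a_1,\dots,a_n$ independently and uniformly in the unit ball of $\R^N$, and put
\[
U=(a_1\cdot Z,\dots,a_n\cdot Z):\Sigma M\to\mathbb C^n .
\]
By the bound for (\ref{surjective}), for fixed $v$ the event $|U(v)|\le C\tau$ has probability $O(\tau^{2n})$. Summing over $\mathcal N$, the probability that $|U|\le\tau$ somewhere on $\Sigma M$ is $O(\tau)$. Moreover, by parametric transversality, $0$ is almost surely a regular value of $(\operatorname{Im}U_1,U_2,\dots,U_n)$.

We may therefore fix $a_1,\dots,a_n$ such that $|U|\ge c$, and such that $e=(1,0,\dots,0)$ is a regular value of
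\[
u=U/|U|:\Sigma M\to S^{2n-1}.
\]
This map inherits the three properties (\ref{fourier}). The finite set $u^{-1}(e)$ is invariant under the free involution $v\mapsto-v$. Hence \emph{the degree of $u$ is even}.

\smallskip
{\bf III.} Let $\alpha_1$ be the pull-back by $u$ of the contact form $\operatorname{Im}(\bar z\cdot\dd z)$ of $S^{2n-1}$. That form has Reeb field $iz$ and total contact volume $(2\pi)^n$. By (\ref{fourier}), the forms $\alpha_1$ and $\dd\alpha_1$ are bounded, and
\[
\alpha_1(S)=1+O(\eps),\qquad i_S\,\dd\alpha_1=O(\eps).
\]
Orient $\Sigma M$ by $\alpha\wedge(\dd\alpha)^{n-1}$, and put $\alpha_t=(1-t)\alpha+t\alpha_1$. By Stokes' theorem,
\[
\frac{\dd}{\dd t}\int\alpha_t\wedge(\dd\alpha_t)^{n-1}=n\int(\alpha_1-\alpha)\wedge(\dd\alpha_t)^{n-1}.
\]
Contracting with $S$ shows that the integrand on the right is $O(\eps)\mathcal L$. Therefore
\[
(2\pi)^n\deg u=(1+O(\eps))\int\alpha\wedge(\dd\alpha)^{n-1}
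=(1+O(\eps))\,(n-1)!\,c_{n-1}\int_M\mathfrak m\sigma .
\]
The right-hand side is positive, so $\deg u\ge2$. The proposition now follows from the identity $(n-1)!\,c_{n-1}c_n=2(2\pi)^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmreversible}}

We first show that the norms are almost Euclidean, and then construct the round metric.

\smallskip
{\bf I.} The two propositions give $\int_M(1-\mathfrak m)\sigma\le C\eps$, with a non-negative integrand. Put $\rho=\eps^{1/(2n)}$. A ball of radius $\rho$ has measure at least $c\rho^n$. So every $y\in M$ lies within $\rho$ of a point $x$ with $\mathfrak m(x)\ge1-C\sqrt\eps$.

Our norms lie in a $C^2$-compact family. By the equality case of the Blaschke--Santal\'o inequality, the condition $\mathfrak m(x)=1-o(1)$ therefore implies
\begin{equation}\label{euclidean}
g_v=(1+o(1))\,g_w\qquad\text{for all }v,w\in\Sigma_x .
\end{equation}
In particular $\vol(\Sigma_x,G_x)=c_{n-1}+o(1)$. By Lemma \ref{lemmatransport} with $s=\sqrt\rho$, the same is true of $\vol(\Sigma_y,G_y)$. But (\ref{measures}) and the Cauchy--Schwarz inequality give
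\[
\vol(\Sigma_y,G_y)^2\le c_{n-1}^2\,\mathfrak m(y).
\]
So $\mathfrak m=1-o(1)$ everywhere, and (\ref{euclidean}) holds at every point of $M$.

\smallskip
{\bf II.} At each $x$, choose one of the $g_w$ and use it to identify $T_xM$ with Euclidean $\R^n$. Define $H_x:M\to S^n\subset\R\times\R^n$ by
\[
H_x(\gamma_\theta(t))=\bigl(\cos t,\ (\sin t)\,\theta/|\theta|\bigr)\qquad(\theta\in\Sigma_x,\ 0\le t<\pi),
\]
and by $H_x=(-1,0)$ elsewhere. By (\ref{jacobipinched}) and (\ref{euclidean}), the differential of $H_x$ preserves lengths up to a factor $1+o(1)$ for $0<t<\pi-\sqrt\eps$. The complement of the ball of radius $\pi-\sqrt\eps$ has diameter and volume $o(1)$, and so does the corresponding cap in $S^n$. Hence $(H_x)_*\sigma$ is within $o(1)$ of the round measure in total variation, and
\[
\langle H_x(y),H_x(y')\rangle=\cos d(y,y')+o(1)\qquad(y,y'\in M).
\]
Fix $p\in M$ and put $H=H_p$. Apply the last formula with $y'$ running through $n+1$ points whose images under $H$ are almost orthonormal. It shows that $H_x=O_xH+o(1)$ uniformly, for some $O_x\in\mathrm O(n+1)$.

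\smallskip
{\bf III.} To obtain an equivariant map we use eigenfunctions, as is done for the Laplacian in Riemannian pinching theorems; compare \cite{Petersen}. Choose a smooth function $\chi$ that is constant near $0$ and near $[\pi,\infty)$, and is within $o(1)$ of $\cos$ in $C^1[0,\pi']$. The kernel $k(x,y)=\chi(d(x,y))$ is smooth, symmetric and invariant under isometries. Let $T$ be the corresponding operator on $L^2(M,\sigma)$.

Put $b=c_n/(n+1)$. The components of $H$ have Gram matrix $b\mathbf I+o(1)$, and $k(x,y)=\langle H(x),H(y)\rangle+o(1)$. So $T=b\Pi_0+o(1)$ in operator norm, where $\Pi_0$ is the orthogonal projection onto the span of these components. Let $\mathcal E$ be the sum of the eigenspaces of $T$ with eigenvalue greater than $b/2$. Then $\mathcal E$ has dimension $n+1$, and the orthogonal projection $\Pi$ onto it equals $\Pi_0+o(1)$. The isometries of $F$ act orthogonally on $\mathcal E$.

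The map $I:M\to L^2(M,\sigma)$ given by $I(x)=k(x,\cdot)$ is smooth and equivariant. If $y=\gamma_\theta(t)$ with $\theta\in\Sigma_x$ and $0<t<\pi$, then $\dd I_x(\xi)(y)=-\chi'(t)g_\theta(\theta,\xi)$. Thus, uniformly in $y$,
\[
I(x)=\langle H_x,(1,0)\rangle+o(1),\qquad\dd I_x(\xi)=\langle H_x,(0,\xi)\rangle+o(1)|\xi| .
\]
By step II, the map $a\mapsto b^{-1/2}\Pi\langle H_x,a\rangle$ is within $o(1)$ of a linear isometry $\R^{n+1}\to\mathcal E$. It follows that
\[
\Psi=\Pi I/|\Pi I|
\]
is a smooth equivariant map from $M$ to the unit sphere of $\mathcal E$, and that $|\dd\Psi(\xi)|=(1+o(1))F(\xi)$. So $\Psi$ is a local diffeomorphism, and hence a diffeomorphism.

The pull-back $g_0$ of the round metric is invariant under all isometries of $F$, including the deck transformations. By (\ref{euclidean}), it satisfies $g_v=(1+o(1))g_0$ for all $v\ne0$. \qed

\end{document}
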